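\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\bW{\mathbf{W}}
\def\bX{\mathbf{X}}
\def\txtb{{\textnormal{b}}}
\def\txtc{{\textnormal{c}}}
\def\txtd{{\textnormal{d}}}
\def\txte{{\textnormal{e}}}
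\def\txti{{\textnormal{i}}}
\def\txts{{\textnormal{s}}}
\def\txtu{{\textnormal{u}}}
\def\txtsu{{\textnormal{su}}}
\def\txtD{{\textnormal{D}}}
\def\loc{{\textnormal{loc}}}
\def\Id{{\textnormal{Id}}}
\def\eps{\varepsilon}
\newcommand{\nr}[1]{\|#1\|_{\cC^r}}
\newcommand{\nG}[1]{\|#1\|_{\cC^\gamma}}

\title{Rough Center Manifolds of Optimal Smoothness and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Center manifolds for rough differential equations (RDEs) are known to exist for driving
signals of H\"older regularity $\alpha>1/4$, under conditions on the diffusion coefficient
that go beyond those needed to solve the equation. Here we prove a local center manifold
theorem for every $\alpha\in(0,1)$ and every diffusion coefficient of class $\cC^\gamma$ with
$\gamma>1/\alpha$. The manifold has H\"older--Zygmund regularity $\gamma+1-1/\alpha$, provided
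that the drift does. We show that this exponent cannot be improved, and that for
$\gamma=1/\alpha$ there need not be any Lipschitz center manifold. If the linearization at an
equilibrium is noise-free, we also obtain an explicit radius, whose tail has the optimal order
for fractional Brownian noise. The proof combines an endpoint regularity estimate for rough
flows with a cut-off in continuous time, which is obtained by averaging the cocycle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For an ordinary differential equation (ODE) $U'=F(U)$ in $\R^n$, the dynamics near a
non-hyperbolic equilibrium is governed by a local center manifold~\cite{Carr}. This manifold
is tangent to the spectral subspace of the purely imaginary eigenvalues. It contains all
solutions that stay close to the equilibrium for all times, and it attracts those that stay
close in forward time. If $F$ has finite smoothness, then the manifold is as smooth as $F$.

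Our aim is to find the exact counterpart of this theorem for the rough differential equation
(RDE)
\begin{equation}
\label{rde}
\txtd U=F(U)~\txtd t+G(U)~\txtd\bW,\qquad U=U_t\in\R^n,
\end{equation}
where $G:\R^n\to\R^{n\times d}$ and $\bW$ is a random $\alpha$-H\"older rough path with
stationary increments~\cite{Lyons,FV,FH,BRS}. We ask for which $\alpha$ and $G$ a center
manifold exists, how smooth it is, and how large it is.\medskip

For Brownian noise, random invariant manifolds have a long history,
see~\cite{Boxler,Arnold,DLS}. The first center manifold theorem for RDEs is due to Kuehn and
Neam\c tu~\cite{KN}. They take $\alpha\in(1/3,1/2]$, an equilibrium at the origin without
unstable directions, and $G\in C^3_\txtb$ with $G(0)=\txtD G(0)=\txtD^2G(0)=0$. A discretized
Lyapunov--Perron method then gives a Lipschitz manifold with a tempered radius. They also
outline a proof of $C^m$-smoothness for $G\in C^{m+3}_\txtb$. Ghani Varzaneh and
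Riedel~\cite{GVR1} removed the degeneracy of $G$ and allowed random stationary solutions, by
means of the multiplicative ergodic theorem and their center manifold theorem for
discrete-time cocycles~\cite{GVR2}. They work with geometric rough paths, $\alpha>1/4$, and
$G\in\textnormal{Lip}^\gamma$ with $\gamma>1+1/\alpha$. This is one derivative more than the
condition $\gamma>1/\alpha$ for solving~\eqref{rde}. They expect their arguments to extend to
smaller $\alpha$. More recently, Gao and Liu~\cite{GaoLiu} applied the same abstract theorem
to equations driven by controlled rough paths and studied the passage to continuous time.
Taylor approximations of the manifold and formal normal forms are treated in~\cite{BR}
and~\cite{CKS}, respectively.\medskip

Let $\cC^r$ be the H\"older--Zygmund space, which is the usual H\"older space if $r\notin\N$.
We consider any $\alpha\in(0,1)$ and, locally,
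\begin{equation}
\label{exponent}
G\in\cC^\gamma,\qquad F\in\cC^r,\qquad r=\gamma+1-\frac1\alpha .
\end{equation}
Our results are the following.
\begin{itemize}
\item[1)] If $\gamma>1/\alpha$, then a stationary solution has a local center manifold of
class $\cC^r$ (Theorem~\ref{thm:cm}). It is locally invariant in continuous time, contains all
small complete solutions, and attracts small forward solutions with an asymptotic phase. No
degeneracy of $G$ is required. On the probabilistic side we only need tempered data and the
hypothesis of the multiplicative ergodic theorem.
\item[2)] The exponent $r$ is optimal for every $\alpha$ and every $\gamma\geq1/\alpha$
(Theorem~\ref{thm:sharp}). Hence, in contrast to the ODE case, the manifold can be less smooth
than the coefficients, by exactly $1/\alpha-1$ derivatives. A Lipschitz center manifold is
guaranteed if and only if $\gamma>1/\alpha$.
\item[3)] If the origin is an equilibrium and $G(x)=\cO(|x|^{1+q})$ with $0<q\leq\gamma-1$,
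then the radius $\rho$ of the manifold is of order $\|\bW\|^{-1/q}$ (Theorem~\ref{thm:size}).
For Gaussian noise this gives $\P(\rho<\delta)\leq C\exp(-c\delta^{-2q})$, and the power $2q$
cannot be improved (Example~\ref{ex:size}).
\end{itemize}
For instance, in the setting of~\cite{KN} with Lipschitz $\txtD F$, the manifold is of class
$\cC^{4-1/\alpha}$ and its radius is of order $\|\bW\|^{-1/2}$. The cut-off radius used there
is the reciprocal of a cubic expression in the homogeneous rough path norm.

We point out three limitations. The optimality in 2) refers to the class of all rough path
cocycles, and we do not determine the best exponent for a fixed Gaussian law. The radius is
shown to be optimal only when the linearization is noise-free. Finally, we need $\txtD F$ to be
H\"older continuous. The hypothesis stated in~\cite{KN} is $F\in C^1_\txtb$, although the
truncation estimates in~\cite[Sec.~2.1]{KN} are derived for Lipschitz $\txtD F$.\medskip

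The proof has two main ingredients. The first is that the flow of~\eqref{rde} is of class
$\cC^r$. Smoothness of any order strictly below $r$ is known for integer
orders~\cite[Ch.~11]{FV}, and for fractional orders if $\alpha>1/3$~\cite{LiLyons,CL}. We reach
the endpoint by smoothing the coefficients at the spatial scale $\delta$ on time intervals of
length $\delta^{1/\alpha}$, combined with an induction over scales in the manner of
Davie~\cite{Davie}. The second ingredient is a time average of the cocycle. It locally removes
the nonlinear part of the noise without losing derivatives, after which a cut-off in
continuous time is easy. Such averages are the classical tool for passing from maps to flows in
linearization theory~\cite{Sternberg}. Other stationary conjugacies between stochastic and
random equations can be found in~\cite{IS}. The manifold itself comes from a graph transform on
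a ball of smooth functions, as in~\cite{Lanford}.

The paper is organized as follows. Section~\ref{sec:rde} contains the regularity of the flow.
In Section~\ref{sec:rd} we state our assumptions and construct the cut-off. The center
manifold and its size are the subject of Section~\ref{sec:cm}, and the counterexample is given
in Section~\ref{sec:smooth}. Appendix~\ref{app} contains the proof of a lemma on compositions.
\medskip

\textbf{Notation:} We write $|\cdot|$ for Euclidean and operator norms and $\|\cdot\|_\infty$
for the supremum norm. The positive constants $c,C$ may change from line to line, and relevant
dependencies are listed in square brackets. On every Euclidean space, $\chi$ denotes a fixed
smooth radial function with values in $[0,1]$ that equals $1$ for $|x|\leq2$ and $0$ for
$|x|\geq3$.

\section{Rough differential equations}
\label{sec:rde}

We fix $\alpha\in(0,1)$ and set $p:=1/\alpha$ and $N:=\lfloor p\rfloor$. A rough path
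$\bW=(\bW^{(1)},\dots,\bW^{(N)})$ over $\R^d$ satisfies Chen's relation, and its homogeneous
norm
\[
\|\bW\|_{\alpha,I}:=\max_{1\leq k\leq N}~\sup_{s<t\in I}
\frac{|\bW^{(k)}_{s,t}|^{1/k}}{(t-s)^\alpha}
\]
is finite for every compact interval $I$. If $\alpha\leq1/3$, we always assume that $\bW$ is
weakly geometric. For $\alpha>1/3$ this is not needed. The dilation $\lambda\bW$ has the
components $\lambda^k\bW^{(k)}$. We regard the columns $G_i$ of $G$ as first-order differential
operators and set, for $s\leq t$,
\[
\cE_{s,t}(x):=x+F(x)(t-s)+\sum_{k=1}^N\sum_{i_1,\dots,i_k}
(G_{i_1}\cdots G_{i_k}\Id)(x)\,\bW^{i_1\dots i_k}_{s,t}.
\]
Following~\cite{Davie}, a continuous path $U$ solves~\eqref{rde} if
$U_t-\cE_{s,t}(U_s)=o(t-s)$ locally uniformly. Controlled solutions, including the mild
solutions of~\cite{KN}, have this property. We start from the theory for smooth coefficients.

\begin{theorem}[{\cite[Ch.~10 and Prop.~11.11]{FV}}]
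\label{thm:smooth}
Let $\|\bW\|_{\alpha,[0,1]}\leq1$ and $F,G\in C^\infty_\txtb$. Then the solutions
of~\eqref{rde} form a continuous flow $(\varphi_{s,t})_{s,t\in[0,1]}$ of smooth
diffeomorphisms, which depends continuously on $\bW$. For every $m$ there is a $k$ with the
following property. If $F,G,\tilde F,\tilde G$ have $C^k_\txtb$-norm at most $R$, and
$\tilde\varphi$ is the flow of $(\tilde F,\tilde G)$, then
\begin{align}
\|\varphi_{s,t}-\Id\|_{C^m_\txtb}&\leq C[m,R],\label{S1}\\
\|\varphi_{s,t}-\tilde\varphi_{s,t}\|_{C^m_\txtb}&\leq C[m,R]
\big(\|F-\tilde F\|_{C^k_\txtb}+\|G-\tilde G\|_{C^k_\txtb}\big),\label{S2}\\
\|\varphi_{s,t}-\cE_{s,t}\|_\infty&\leq C[R]\,(t-s)^{(N+1)\alpha}\qquad(s\leq t).\label{S3}
\end{align}
\end{theorem}

Here the cited results are applied to the Young pairing of $\bW$ with time~\cite[Sec.~9.4]{FV}.
If $\bW$ is a non-geometric rough path with $N=2$, we write it as a weakly geometric rough path
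minus one half of its $2\alpha$-H\"older bracket, and include the bracket in the pairing. The
bound~\eqref{S2} follows from~\eqref{S1} by adjoining an interpolation parameter as a constant
coordinate.

\subsection{H\"older--Zygmund spaces}

For $r>0$, $m=\lfloor r\rfloor+1$ and a continuous map $u$ between Euclidean spaces we set
\[
\nr{u}:=\|u\|_\infty+\sup_{z\neq0}|z|^{-r}\|\Delta_z^mu\|_\infty,\qquad
\Delta_zu:=u(\cdot+z)-u .
\]
This norm is invariant under isometries and lower semicontinuous under pointwise convergence.
For $r\in\N$, the space $\cC^r$ contains $C^{r-1,1}_\txtb$. Let $u_\delta$ be the convolution of
$u$ with $\delta^{-n}\eta(\cdot/\delta)$, where $\eta$ is a Schwartz function whose Fourier
transform equals $1$ near the origin. We use the following standard facts,
see~\cite[Sec.~2.5 and~3.4]{Triebel}.
\begin{description}
\item[(Z1)] Let $\nr u\leq1$ and $\delta\leq1$. Then $\|u-u_\delta\|_\infty\leq C\delta^r$.
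Moreover, $\|\txtD^ku_\delta\|_\infty$ is at most $C[k]\delta^{-k}$ for all $k$, at most $C$ for
$k<r$, and at most $C[k]\delta^{r-k}$ for $k>r$. If $\delta/Q\leq\delta'\leq\delta$, then
$\|\txtD^k(u_\delta-u_{\delta'})\|_\infty\leq C[k,Q]\delta^{r-k}$ for all $k\geq0$.
\item[(Z2)] Conversely, let $\|u\|_\infty\leq1$. Suppose that for every $\delta$ in a geometric
null sequence there is a $v$ with $\|u-v\|_\infty\leq\delta^r$ and
$\|\txtD^mv\|_\infty\leq\delta^{r-m}$. Then $\nr u\leq C$, where $C$ depends on the sequence.
\item[(Z3)] We have $\nr{\chi u}\leq C\sup|u(x)|+C\sup|z|^{-r}|\Delta^m_zu(x)|$, where the
suprema are taken over $|x|\leq4$ and $|x+mz|\leq4$.
\end{description}
From now on $r>1$, and we set $\vartheta:=\min\{r-1,1/2\}$, so that
$\cC^r\subset C^{1,\vartheta}_\txtb$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}
\label{lem:comp}
The following statements hold, with constants depending only on $r$ and the dimensions.
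\begin{itemize}
\item[(a)] If $\Lambda$ is linear and $|\Lambda|,\nr v\leq R$, then
$\nr{u\circ(\Lambda+v)}\leq C[R]\nr u$.
\item[(b)] For sufficiently small $\kappa$, each of the following maps has the form $\Id+v$ with
$\nr v\leq C\kappa$: a finite composition of maps $\Id+u_k$ with $\sum_k\nr{u_k}\leq\kappa$; the
inverse of $\Id+u$ with $\nr u\leq\kappa$; the time-$t$ map of $z'=b(s,z)$, where $b$ is
continuous and $|t|\sup_{|s|\leq|t|}\nr{b(s,\cdot)}\leq\kappa$.
\item[(c)] Let $u$ be the sum of an affine map and of $v\in\cC^r$, with $u(0)=0$ and
$\txtD u(0)=0$. For $\lambda\in(0,1]$, the map $u^{[\lambda]}(y):=\chi(y)u(\lambda y)/\lambda$
satisfies $\nr{u^{[\lambda]}}\leq C\lambda^\vartheta\nr v$.
\end{itemize}
\end{lemma}

\subsection{Regularity of the flow}

Let $\gamma=r-1+p$, so that $\gamma>p$. Throughout this subsection we assume
\begin{equation}
\label{unit}
\nr F\leq1,\qquad\nG G\leq1,\qquad\|\bW\|_{\alpha,[0,1]}\leq1 .
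\end{equation}
Let $\varphi^\delta$ be the flow of the smooth coefficients $(F_\delta,G_\delta)$. For an
integer $m\geq1$ and $0<\eps\leq\delta$ we introduce
\[
\langle u\rangle_{\eps,m}:=\max_{1\leq l\leq m}\eps^{l-1}\|\txtD^lu\|_\infty,\qquad
|u|_{\delta,\eps}:=\delta^{-1}\|u\|_\infty+\langle u\rangle_{\eps,m}.
\]
Both quantities increase with $\eps$. The Fa\`a di Bruno formula gives
\begin{equation}
\label{faa}
\langle a\circ b\rangle_{\eps,m}\leq C[m]\langle a\rangle_{\eps,m}
(1+\langle b\rangle_{\eps,m})^m .
\end{equation}

\begin{lemma}
\label{lem:scale}
Let $\delta/Q\leq\delta'\leq\delta\leq1$ and $s,t\in[0,1]$ with $|t-s|\leq\delta^p$. Then
\[
\langle\varphi^\delta_{s,t}\rangle_{\delta,m+1}\leq C[m],\qquad
|\varphi^{\delta'}_{s,t}-\varphi^\delta_{s,t}|_{\delta,\delta}\leq C[m,Q]\,\delta^\gamma .
\]
\end{lemma}

\begin{proof}
We rescale space by $\delta$ and time by $\delta^p$. The maps
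$y\mapsto\delta^{-1}\varphi^\delta_{s,t}(\delta y)$ then belong to the equation with coefficients
$\delta^{p-1}F_\delta(\delta\,\cdot)$ and $G_\delta(\delta\,\cdot)$. The rescaled rough path has
norm at most $1$ and lives on an interval of length at most $1$. By (Z1), these coefficients are
bounded in every $C^k_\txtb$. Replacing $(F_\delta,G_\delta)$ by $(F_{\delta'},G_{\delta'})$
changes them by at most $C[k,Q]\delta^\gamma$ in $C^k_\txtb$, because $p-1+r=\gamma$. The claims
are now~\eqref{S1} and~\eqref{S2}.
\end{proof}

\begin{lemma}
\label{lem:tele}
Let $\eps\leq\delta$. Suppose that $\langle a\rangle_{\delta,m+1}$, $\langle b\rangle_{\eps,m}$,
$\langle\tilde b\rangle_{\eps,m}$ and $\langle g\rangle_{\eps,m}$ are at most $R$. Then
\[
|a\circ\tilde b\circ g-a\circ b\circ g|_{\delta,\eps}\leq C[m,R]\,|\tilde b-b|_{\delta,\eps}.
\]
\end{lemma}

\begin{proof}
Put $e=\tilde b-b$. The difference equals $Z\cdot(e\circ g)$ with
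$Z=\int_0^1\txtD a\circ(b+\tau e)\circ g~\txtd\tau$. We have $\|Z\|_\infty\leq R$. For
$1\leq l\leq m$, the Fa\`a di Bruno formula yields
\[
\|\txtD^lZ\|_\infty\leq C\sum_{i=1}^l\delta^{-i}\eps^{i-l}\leq C\delta^{-1}\eps^{1-l}
\leq C\eps^{-l},\qquad
\|\txtD^l(e\circ g)\|_\infty\leq C\eps^{1-l}\langle e\rangle_{\eps,m}.
\]
We apply the Leibniz rule to $\txtD^l(Z\cdot(e\circ g))$. The term with all derivatives on $Z$ is
at most $C\eps^{1-l}\delta^{-1}\|e\|_\infty$, and every other term is at most
$C\eps^{1-l}\langle e\rangle_{\eps,m}$.
\end{proof}

These two lemmas lead to the endpoint estimate.

\begin{theorem}
\label{thm:flow}
Under~\eqref{unit}, there is a unique solution of~\eqref{rde} through every point
$(s,x)\in[0,1]\times\R^n$. The solutions form a continuous flow with
\[
\nr{\varphi_{s,t}-\Id}\leq C[r,\alpha,n,d]\qquad\text{for all }s,t\in[0,1].
\]
The flow is measurable in $\bW$. It depends continuously on $(F,G)$ with respect to uniform
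convergence within the class~\eqref{unit}.
\end{theorem}

\begin{proof}
For a number $Q\geq2$ to be chosen, let $\delta_j=Q^{-j}$ and $\varphi^j=\varphi^{\delta_j}$.
Given points $s=t_0,t_1,\dots,t_i$, we have
\begin{equation}
\label{telescope}
\varphi^J_{s,t_i}-\varphi^j_{s,t_i}=\sum_{k=1}^i
\big(\varphi^j_{t_k,t_i}\circ\varphi^J_{t_{k-1},t_k}
-\varphi^j_{t_k,t_i}\circ\varphi^j_{t_{k-1},t_k}\big)\circ\varphi^J_{s,t_{k-1}} .
\end{equation}

\emph{Step 1.} Fix $m\geq1$. We claim that there are $Q$, $C_1$ and $j_0$ such that
\begin{equation}
\label{claim}
|\varphi^J_{s,t}-\varphi^j_{s,t}|_{\delta_j,\delta_J}\leq C_1\delta_j^\gamma\qquad
\text{whenever }j_0\leq j\leq J\text{ and }|t-s|\leq\delta_j^p .
\end{equation}
Let $C[m]$ and $C[m,Q]$ be the constants of Lemma~\ref{lem:scale}. Put $R=C[m]+1$, and let
$C_*\geq1$ be the constant of Lemma~\ref{lem:tele} for this $R$. It does not depend on $Q$.
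Since $\gamma>p$, we can choose $Q$ with $4C_*Q^{p-\gamma}\leq1$. We then put
$C_1=4C_*Q^pC[m,Q]$ and choose $j_0$ with $C_1\delta_{j_0}^\gamma\leq1$.

We fix $J$ and argue by downward induction on $j$, the case $j=J$ being trivial. Divide the
interval from $s$ to $t$ into $\lceil Q^p\rceil\leq2Q^p$ equal parts. The induction hypothesis
and Lemma~\ref{lem:scale} give
\[
|\varphi^J_{t_{k-1},t_k}-\varphi^j_{t_{k-1},t_k}|_{\delta_j,\delta_J}
\leq(C_1Q^{-\gamma}+C[m,Q])\,\delta_j^\gamma\leq\frac{C_1\delta_j^\gamma}{2C_*Q^p}\leq1 .
\]
In particular $\langle\varphi^J_{t_{k-1},t_k}\rangle_{\delta_J,m}\leq R$. Suppose that
$\langle\varphi^J_{s,t_k}\rangle_{\delta_J,m}\leq R$ for all $k<i$, which is true for $i=1$. Then
Lemma~\ref{lem:tele} applies to each term of~\eqref{telescope}, and we obtain
$|\varphi^J_{s,t_i}-\varphi^j_{s,t_i}|_{\delta_j,\delta_J}\leq C_1\delta_j^\gamma\leq1$. Hence
$\langle\varphi^J_{s,t_i}\rangle_{\delta_J,m}\leq R$ as well. Induction on $i$
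proves~\eqref{claim}.

We take $j=j_0$ in~\eqref{claim} and compose a bounded number of maps using~\eqref{faa}. This
shows that
\begin{equation}
\label{apriori}
\langle\varphi^J_{s,t}\rangle_{\delta_J,m}\leq C\qquad
\text{for all }J\geq j_0\text{ and }s,t\in[0,1].
\end{equation}

\emph{Step 2.} Now let $m=\lfloor r\rfloor+1$, and take $Q$ and $j_0$ from Step~1 applied with
$m+1$. We use~\eqref{telescope} with $J=j+1$ and $\lceil\delta_j^{-p}\rceil$ equal parts.
By~\eqref{apriori} and Lemmas~\ref{lem:scale} and~\ref{lem:tele},
\[
|\varphi^{j+1}_{s,t}-\varphi^j_{s,t}|_{\delta_j,\delta_{j+1}}\leq C\delta_j^{\gamma-p}
=C\delta_j^{r-1}\qquad\text{for all }s,t\in[0,1].
\]
Thus the difference is at most $C\delta_j^r$, and its $m$-th derivative is at most
$C\delta_j^{r-m}$. Summing geometric series and using~\eqref{S1} for $\varphi^{j_0}$, we see that
$\varphi^j$ converges uniformly to a continuous flow $\varphi$, with
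\[
\|\varphi_{s,t}-\varphi^j_{s,t}\|_\infty\leq C\delta_j^r,\qquad
\|\txtD^m\varphi^j_{s,t}\|_\infty\leq C\delta_j^{r-m}.
\]
The $\cC^r$-bound follows from (Z2). The convergence is uniform over the class~\eqref{unit}, so
the last two assertions of the theorem are inherited from $\varphi^j$.

\emph{Step 3.} It remains to identify $\varphi$. Fix $x$, let $\delta_{j+1}^p<t-s\leq\delta_j^p$
with $j\geq j_0$, and put $\delta=\delta_j$. Letting $J\to\infty$ in~\eqref{claim} gives
$|\varphi_{s,t}(x)-\varphi^j_{s,t}(x)|\leq C\delta^{\gamma+1}$. Let $P$ be the Taylor polynomial of
$G$ at $x$ of degree $N-1$. Let $\hat\varphi$ be the flow of the smooth coefficients
$F(x)\chi(\cdot-x)$ and $P\chi(\cdot-x)$. These have the same expansion $\cE_{s,t}(x)$ as
$(F,G)$, so $|\hat\varphi_{s,t}(x)-\cE_{s,t}(x)|\leq C\delta^{N+1}$ by~\eqref{S3}.

To compare $\hat\varphi$ with $\varphi^j$, we rescale around $x$ as in Lemma~\ref{lem:scale}.
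Since $\gamma>N$ and $p\geq N$, we have
\[
|(G-P)(x+\delta y)|\leq C\delta^N|y|^N,\qquad
\delta^{p-1}|F(x+\delta y)-F(x)|\leq C\delta^N|y| .
\]
Convolution with $\eta$ reproduces polynomials. Hence the rescaled coefficients of $\varphi^j$
and $\hat\varphi$ differ by $\cO(\delta^N)$ in every $C^k$-norm on bounded sets. By~\eqref{S1},
both rescaled solutions stay in a fixed ball, outside of which we may cut off the coefficients.
Now~\eqref{S2} gives $|\varphi^j_{s,t}(x)-\hat\varphi_{s,t}(x)|\leq C\delta^{N+1}$. Altogether
$\|\varphi_{s,t}-\cE_{s,t}\|_\infty\leq C(t-s)^{(N+1)\alpha}$, and $(N+1)\alpha>1$. So the orbits
of $\varphi$ are solutions.

If $U$ is any solution, then $U_t-\varphi_{s,t}(U_s)=o(t-s)$. The maps $\varphi_{t,0}$ are
uniformly Lipschitz, so $t\mapsto\varphi_{t,0}(U_t)$ has increments of order $o(t-s)$ and is
constant. This proves uniqueness.
\end{proof}

\section{Random dynamics}
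\label{sec:rd}

Let $(\Omega,\cF,\P,(\theta_t)_{t\in\R})$ be a metric dynamical system~\cite{Arnold}. Let $\bW$
be a rough path cocycle, that is, a random rough path on $\R$ with
$\bW_{s+\tau,t+\tau}(\omega)=\bW_{s,t}(\theta_\tau\omega)$. The lift of a fractional Brownian
motion with Hurst parameter $H>1/4$ is an example for $\alpha<H$, see~\cite{BRS}. A positive
random variable $X$ is \emph{tempered from above} if $\ln^+X(\theta_t\omega)=o(|t|)$ as
$t\to\pm\infty$. It is \emph{tempered from below} if $1/X$ is tempered from above. All statements
below hold on a $\theta$-invariant set of full measure.

\begin{assumptions}
\label{ass}
Let $r>1$ and $\gamma=r-1+1/\alpha$.
\begin{description}
\item[(FG)] We have $F\in\cC^r_\loc$ and $G\in\cC^\gamma_\loc$.
\item[(Y)] There is a random variable $Y$ such that $t\mapsto Y(\theta_t\omega)$
solves~\eqref{rde} on $\R$.
\item[(T)] With $R:=1+\sup_{t\in[0,1]}|Y(\theta_t\omega)|$, the random variables
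\[
\|\bW\|_{\alpha,[0,1]}\qquad\text{and}\qquad
K:=1+\nr{\chi(\cdot/R)F}+\nG{\chi(\cdot/R)G}
\]
are tempered from above.
\item[(L)] The linearization $\Phi$ along $Y$, defined below, satisfies $\E\ln L<\infty$, where
\[
L(\omega):=\sup_{t\in[0,1]}\max\{|\Phi(t,\omega)|,|\Phi(t,\omega)^{-1}|\} .
\]
Its Lyapunov exponents $\lambda_i$ and their multiplicities are deterministic.
\end{description}
\end{assumptions}

To define $\Phi$, we first rescale Theorem~\ref{thm:flow}. Put
$M:=(K(1+\|\bW\|_{\alpha,[0,1]}))^p$. On a subinterval of $[0,1]$ of length at most $1/M$ we
stretch time by the factor $M$ and dilate $\bW$ by $K$. The truncated coefficients
$\chi(\cdot/R)F$ and $\chi(\cdot/R)G$ are then divided by $M$ and $K$, respectively,
and~\eqref{unit} holds. Hence their flow satisfies
\begin{equation}
\label{short}
\nr{\varphi_{s,t}-\Id}\leq C\qquad\text{for }s,t\in[0,1],\ |t-s|\leq1/M .
\end{equation}
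The same argument works for every truncation radius and every compact time interval.
Therefore~\eqref{rde} has unique maximal solutions. By uniqueness they form a local cocycle
$\varphi(t,\omega,x)$, which is $C^1$ in $x$. The linearization is
$\Phi(t,\omega):=\txtD\varphi(t,\omega,Y(\omega))$, and it is continuous in $t$.

\begin{remark}
\label{rem:ass}
\begin{itemize}
\item[1)] By~\eqref{short} we have $\ln L\leq CM$, so the integrability in (L) holds if
$\E M<\infty$. The exponents and multiplicities are deterministic if $\theta$ is ergodic.
\item[2)] Suppose that $F(0)=0$, $G(0)=0$, $\txtD G(0)=0$ and $Y=0$, and put $A=\txtD F(0)$. As
$\lambda\to0$, the coefficients $\lambda^{-1}F(\lambda\,\cdot)$ and
$\lambda^{-1}G(\lambda\,\cdot)$ converge locally uniformly to $A$ and $0$, with bounded local
norms. Theorem~\ref{thm:flow} then shows that $\Phi(t,\omega)=\txte^{tA}$. Thus (L) is automatic
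and $K$ is constant. As in~\cite{KN}, we then only need $\|\bW\|_{\alpha,[0,1]}$ to be tempered
from above.
\end{itemize}
\end{remark}

We recall the multiplicative ergodic theorem together with the Lyapunov norms.

\begin{theorem}[{\cite[Thm.~3.4.11, Prop.~4.3.3, Thm.~4.3.6]{Arnold}}]
\label{thm:met}
Under \textnormal{(L)} there is a measurable $\Phi$-invariant splitting
$\R^n=\bigoplus_iE_i(\omega)$ with the following property. For every $\eps>0$ there are
measurable Euclidean norms $|\cdot|_\omega$ in which the $E_i(\omega)$ are orthogonal, and a random
variable $B\geq1$ that is tempered from above, such that
$B(\theta_t\omega)\leq\txte^{\eps|t|}B(\omega)$, $B^{-1}|x|\leq|x|_\omega\leq B|x|$, and
\[
\txte^{\lambda_it-\eps|t|}|x|_\omega\leq|\Phi(t,\omega)x|_{\theta_t\omega}
\leq\txte^{\lambda_it+\eps|t|}|x|_\omega\qquad\text{for }x\in E_i(\omega),\ t\in\R .
\]
\end{theorem}

In particular, $B$ and the norms are continuous along the orbits of $\theta$. If
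$\Phi(t,\omega)=\txte^{tA}$, they can be chosen deterministic.

\subsection{A cut-off in continuous time}

The deviation of the cocycle from its linearization is measured by
\[
w_t(\omega,x):=\Phi(t,\omega)^{-1}\big(\varphi(t,\omega,Y(\omega)+x)-Y(\theta_t\omega)\big)-x .
\]
We call $\varrho\in(0,1]$ \emph{admissible} for $\omega$ if, for each $t\in[0,1]$, the map
$y\mapsto\varrho^{-1}w_t(\omega,\varrho y)$ is defined for $|y|\leq1$ and agrees there with a map
$\hat w_t$ on $\R^n$ such that $\nr{\hat w_t}\leq1$.

\begin{lemma}
\label{lem:adm}
For a sufficiently small constant $c=c[r,\alpha,n,d]$, the radius
$\varrho=c\,(ML^{r+1})^{-1/\vartheta}$ is admissible.
\end{lemma}

\begin{proof}
We first work with the truncated coefficients. Fix $t\in[0,1]$. Put $t_k=kt/\lceil M\rceil$,
$\Phi_k=\Phi(t_k,\omega)$, $Y_k=Y(\theta_{t_k}\omega)$ and
\[
u_k(x):=\Phi_k^{-1}\big(\varphi_{t_{k-1},t_k}(Y_{k-1}+\Phi_{k-1}x)-Y_k\big)-x .
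\]
The composition of the maps $\Id+u_k$ is $\Id+w_t$. Each $u_k$ vanishes at the origin together
with its derivative. By~\eqref{short}, it is the sum of an affine map and a map of $\cC^r$-norm
at most $CL^{r+1}$. Lemma~\ref{lem:comp}(c) gives
\[
\sum_k\nr{u_k^{[\varrho]}}\leq CML^{r+1}\varrho^\vartheta=Cc^\vartheta .
\]
For small $c$, Lemma~\ref{lem:comp}(b) shows that the composition of the maps
$\Id+u_k^{[\varrho]}$ is $\Id+\hat w_t$ with $\nr{\hat w_t}\leq1$. If $|y|\leq1$, then all
intermediate points have norm at most $2$, where $\chi=1$. Hence
$\hat w_t(y)=\varrho^{-1}w_t(\omega,\varrho y)$. Finally, the solution starting at
$Y(\omega)+\varrho y$ stays within distance $2L\varrho\leq1$ of $Y(\theta_t\omega)$ for all
$t\in[0,1]$. So the truncation of $F$ and $G$ does not affect it.
\end{proof}

By (L) and the Borel--Cantelli lemma, $L$ is tempered from above. So this $\varrho$ is tempered
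from below. Along the orbits of $\theta$ it is upper semicontinuous and locally bounded away from
zero. Let $\varrho$ be any admissible random radius with these three properties. Given $\eps>0$
and a constant $c\in(0,1/4)$, we set
\begin{equation}
\label{sigma}
\sigma(\omega):=c\inf_{t\in\R}\txte^{\eps|t|}\,\varrho(\theta_t\omega)\,
B(\theta_t\omega)^{-(r+1)/\vartheta},\qquad
\|x\|_\omega:=\frac{|x|_\omega}{\sigma(\omega)},\qquad\rho:=\frac\sigma B .
\end{equation}
The infimum may be taken over rational $t$, so $\sigma$ is measurable. It is tempered from below
and satisfies $\sigma(\theta_t\omega)\leq\txte^{\eps|t|}\sigma(\omega)$. We write $\cX_\omega$ for
$\R^n$ with the norm $\|\cdot\|_\omega$. Then
\begin{equation}
\label{norms}
|x|\leq\|x\|_\omega\leq|x|/\rho(\omega),
\end{equation}
and the growth bounds of Theorem~\ref{thm:met} hold in these norms with $2\eps$ in place of
$\eps$.

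\begin{lemma}
\label{lem:cut}
Let $\eps,T,\kappa>0$. If $c$ in~\eqref{sigma} is small enough, then there is a measurable
cocycle $\psi:\R\times\Omega\times\R^n\to\R^n$, continuous in $(t,x)$, with the following
properties.
\begin{itemize}
\item[(a)] For $|t|\leq T$, the map
$\psi(t,\omega,\cdot)-\Phi(t,\omega):\cX_\omega\to\cX_{\theta_t\omega}$ has $\cC^r$-norm at most
$\kappa$. It vanishes at the origin together with its derivative.
\item[(b)] Let $(x_t)_{t\in I}$ be a continuous path on an interval, with
$\|x_t\|_{\theta_t\omega}<2$. Then it is an orbit of $\psi$ if and only if
$Y(\theta_t\omega)+x_t$ solves~\eqref{rde}.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $\bar w_s(\omega,\cdot)$ be the product of $w_s(\omega,\cdot)$ with the
function $\chi$ of the Euclidean space $\cX_\omega$. This is well defined, because
$\|x\|_\omega\leq3$ implies $|x|\leq3\sigma B<\varrho$. The map $y\mapsto\sigma y$ is an isometry
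from $(\R^n,|\cdot|_\omega)$ onto $\cX_\omega$. It turns $\bar w_s$ into $\hat w_s^{[\lambda]}$
with $\lambda=\sigma/\varrho$. With respect to $|\cdot|_\omega$, the $\cC^r$-norm of $\hat w_s$ is
at most $B^{r+1}$. By Lemma~\ref{lem:comp}(c), the $\cC^r$-norm of $\bar w_s$ on $\cX_\omega$ is
therefore at most $C\lambda^\vartheta B^{r+1}\leq Cc^\vartheta$. We define
\[
H(\omega,x):=x+\int_0^1\bar w_s(\omega,x)~\txtd s,\qquad
\cN(\omega,\cdot):=\bar w_1(\omega,\cdot)\circ H(\omega,\cdot)^{-1}.
\]
By Lemma~\ref{lem:comp}, $H(\omega,\cdot)$ is a diffeomorphism, and $H^{\pm1}-\Id$ and $\cN$ have
$\cC^r$-norm at most $Cc^\vartheta$ on $\cX_\omega$. These maps vanish at the origin together with
their derivatives. They are measurable in $\omega$ and continuous along the orbits of $\theta$.
The random ODE
\begin{equation}
\label{rode}
z_t'=\Phi(t,\omega)^{-1}\cN\big(\theta_t\omega,\Phi(t,\omega)z_t\big)
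\end{equation}
has unique global solutions. Since $\Phi$ is a cocycle, so is
$\psi_0(t,\omega,z_0):=\Phi(t,\omega)z_t$. We set
\[
\psi(t,\omega,\cdot):=H(\theta_t\omega,\cdot)^{-1}\circ\psi_0(t,\omega,\cdot)\circ H(\omega,\cdot).
\]
For $|t|\leq T$, the maps $\Phi(t,\omega)^{\pm1}$ are bounded in the new norms by a deterministic
constant. Hence (a) follows from Lemma~\ref{lem:comp} if $c$ is small.

For (b), suppose that $Y(\theta_t\omega)+x_t$ is a solution. By admissibility it extends to
$I+[0,1]$. Moreover, $\bar w_s(\theta_t\omega,x_t)=w_s(\theta_t\omega,x_t)$ for $t\in I$. Using the
cocycle property of $\Phi$, we get
\[
z_t:=\Phi(t,\omega)^{-1}H(\theta_t\omega,x_t)=\int_t^{t+1}\Phi(s,\omega)^{-1}x_s~\txtd s .
\]
Thus $z$ is continuously differentiable, with
\[
z_t'=\Phi(t+1,\omega)^{-1}x_{t+1}-\Phi(t,\omega)^{-1}x_t
=\Phi(t,\omega)^{-1}w_1(\theta_t\omega,x_t).
\]
This is~\eqref{rode}, so $x$ is an orbit of $\psi$. Conversely, let $x$ be an orbit of $\psi$ and
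$t_0\in I$. The solution through $Y(\theta_{t_0}\omega)+x_{t_0}$ satisfies the strict bound in (b)
for $t$ near $t_0$. By the first part it coincides there with $Y(\theta_t\omega)+x_t$.
\end{proof}

\section{Local center manifolds for RDEs}
\label{sec:cm}

Let $\cX^\txtc_\omega$, $\cX^\txts_\omega$ and $\cX^\txtu_\omega$ be the sums of the spaces
$E_i(\omega)$ with $\lambda_i=0$, $\lambda_i<0$ and $\lambda_i>0$, respectively. Put
$\cX^\txtsu_\omega=\cX^\txts_\omega\oplus\cX^\txtu_\omega$. The associated projections
$P^\txtc,P^\txts,P^\txtu,P^\txtsu$ are orthogonal in $\cX_\omega$. We assume that some exponent is
nonzero, since otherwise there is nothing to prove, and set
$\beta:=\min\{|\lambda_i|:\lambda_i\neq0\}$.

\begin{definition}
\label{def:cm}
Let $\rho>0$ be a random variable that is continuous along the orbits of $\theta$. A
\emph{local center manifold} of radius $\rho$ is a random set
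\[
\cM^\txtc_\loc(\omega)=\big\{Y(\omega)+x~:~x=\xi+h^\txtc(\xi,\omega),\ \xi\in\cX^\txtc_\omega,\
|x|<\rho(\omega)\big\}
\]
with the following two properties. The map
$h^\txtc(\cdot,\omega):\cX^\txtc_\omega\to\cX^\txtsu_\omega$ is continuous, with
$h^\txtc(0,\omega)=0$ and $\txtD h^\txtc(0,\omega)=0$. If $U$ solves~\eqref{rde} on an interval
$I\ni0$, with $U_0\in\cM^\txtc_\loc(\omega)$ and $|U_t-Y(\theta_t\omega)|<\rho(\theta_t\omega)$ on
$I$, then $U_t\in\cM^\txtc_\loc(\theta_t\omega)$ for all $t\in I$.
\end{definition}

\subsection{The fixed-point argument}

Fix $\nu\in(0,\beta)$. We choose the parameters in the following order. First, we take $T$ so
large that $\mu:=2\txte^{-\beta T}$ satisfies $2\mu\leq\txte^{-\nu T}$ and is smaller than a
constant that depends only on $r$ and $n$ and is at most $1/9$. Next, we put $\eps=(\ln2)/(2T)$.
Finally, we take $\kappa$ small compared with $\mu$ and apply Lemma~\ref{lem:cut}. With
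$\omega'=\theta_T\omega$ we write
\[
f_\omega:=\psi(T,\omega,\cdot)=\Phi_\omega+\Psi_\omega:\cX_\omega\to\cX_{\omega'},\qquad
\Phi_\omega:=\Phi(T,\omega),\qquad\nr{\Psi_\omega}\leq\kappa .
\]
On the center subspace, $\Phi_\omega$ and its inverse have norm at most $2$. On the stable
subspace $\Phi_\omega$ has norm at most $\mu$, and so does $\Phi_\omega^{-1}$ on the unstable
subspace. In the next two lemmas, all norms are those of the spaces $\cX_\omega$.

\begin{lemma}
\label{lem:graph}
There is a measurable family of maps $h_\omega:\cX^\txtc_\omega\to\cX^\txtsu_\omega$ with
$h_\omega(0)=0$, $\txtD h_\omega(0)=0$ and $\nr{h_\omega}\leq C\kappa$, whose graphs $\cM(\omega)$
satisfy $f_\omega(\cM(\omega))=\cM(\omega')$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $r$ and $n$. Let $\cH$ be the set of measurable families with
$h_\omega(0)=0$, $\txtD h_\omega(0)=0$ and $\nr{h_\omega}\leq1$. We use the metric
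$\operatorname{dist}(h,\tilde h)=\sup_\omega\|h_\omega-\tilde h_\omega\|_\infty$. It is complete,
because the $\cC^r$-norm is lower semicontinuous and uniform convergence in $\cH$ implies
convergence of the first derivatives. For $h\in\cH$ put
\[
\Psi^h_\omega(\xi):=\Psi_\omega(\xi+h_\omega(\xi)),\qquad
g^h_\omega(\xi):=\Phi_\omega\xi+P^\txtc\Psi^h_\omega(\xi).
\]
By Lemma~\ref{lem:comp} we have $\nr{\Psi^h_\omega}\leq C\kappa$, and
$g^h_\omega:\cX^\txtc_\omega\to\cX^\txtc_{\omega'}$ is a diffeomorphism. Both $g^h_\omega$ and its
inverse have the form $\Lambda+v$ with $|\Lambda|\leq2$ and $\nr v\leq C\kappa$. In particular,
their Lipschitz constants are at most $3$. Replacing $h$ by $\tilde h$ changes $\Psi^h_\omega$,
$g^h_\omega$ and $(g^h_\omega)^{-1}$ by at most $C\kappa\operatorname{dist}(h,\tilde h)$ in the
supremum norm. We define $\cT h$ by
\begin{align*}
P^\txts(\cT h)_{\omega'}&:=\big(\Phi_\omega P^\txts h_\omega+P^\txts\Psi^h_\omega\big)
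\circ(g^h_\omega)^{-1},\\
P^\txtu(\cT h)_\omega&:=\Phi_\omega^{-1}\big(P^\txtu h_{\omega'}\circ g^h_\omega
-P^\txtu\Psi^h_\omega\big).
\end{align*}
These maps vanish at the origin together with their derivatives. Lemma~\ref{lem:comp}(a) and the
uniform Lipschitz bound on $\cH$ give
\[
\sup_\omega\nr{(\cT h)_\omega}\leq C\mu\sup_\omega\nr{h_\omega}+C\kappa,\qquad
\operatorname{dist}(\cT h,\cT\tilde h)\leq C(\mu+\kappa)\operatorname{dist}(h,\tilde h).
\]
For small $\mu$ and $\kappa$, the map $\cT$ is therefore a contraction of $\cH$, and its fixed
point satisfies $\nr{h_\omega}\leq C\kappa$. The equation $\cT h=h$ says that
$f_\omega(\xi+h_\omega(\xi))=g^h_\omega(\xi)+h_{\omega'}(g^h_\omega(\xi))$.
\end{proof}

\begin{lemma}
\label{lem:char}
Let $x_t=\psi(t,\omega,x)$.
\begin{itemize}
\item[(a)] We have $x\in\cM(\omega)$ if and only if
$\sup_{t\in\R}\|P^\txtsu x_t\|_{\theta_t\omega}<\infty$. Consequently,
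$\psi(t,\omega,\cM(\omega))=\cM(\theta_t\omega)$ for every $t\in\R$.
\item[(b)] If $\sup_{t\geq0}\|P^\txtsu x_t\|_{\theta_t\omega}<\infty$, then there is an
$\bar x\in\cM(\omega)$ such that
$\|x_t-\psi(t,\omega,\bar x)\|_{\theta_t\omega}=\cO(\txte^{-\nu t})$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the index $k$ for the fiber $\theta_{kT}\omega$ and write $g_k=g^h_k$. Put
\[
\xi_k=P^\txtc x_{kT},\qquad d_k=P^\txtsu x_{kT}-h_k(\xi_k),\qquad
D_k=\max\{\|P^\txts d_k\|,\|P^\txtu d_k\|\}.
\]
We compare $f_k(x_{kT})$ with $f_k(\xi_k+h_k(\xi_k))$, which lies on the graph of $h_{k+1}$.
Since $\Psi_k$ and $h_{k+1}$ have Lipschitz constant at most $C\kappa$, we find
\begin{equation}
\label{dev}
\|d_{k+1}-\Phi_kd_k\|\leq\mu D_k,\qquad\|\xi_{k+1}-g_k(\xi_k)\|\leq\mu D_k .
\end{equation}
It follows that
\begin{equation}
\label{dev2}
\|P^\txts d_{k+1}\|\leq2\mu D_k,\qquad\|P^\txtu d_k\|\leq\mu(D_k+D_{k+1}).
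\end{equation}

(a) If $P^\txtsu x_t$ is bounded, then $S=\sup_{k\in\Z}D_k$ is finite. By~\eqref{dev2} we have
$S\leq2\mu S$, so $S=0$ and $x\in\cM(\omega)$. Conversely, if $x\in\cM(\omega)$, then
$\|P^\txtsu x_{kT}\|\leq1$ for all $k$. Lemma~\ref{lem:cut}(a) gives a bound at the intermediate
times. The criterion just proved is invariant under all time shifts, which yields the
invariance of $\cM$.

(b) Let $S_k=\sup_{i\geq k}D_i$. By~\eqref{dev2} we have $S_{k+1}\leq2\mu S_k$, and hence
$D_k\leq(2\mu)^kS_0$. The maps $g_k^{-1}$ are $3$-Lipschitz and $6\mu<1$. So~\eqref{dev} shows that
the limits $\bar\xi_k=\lim_{i\to\infty}g_k^{-1}\circ\dots\circ g_{i-1}^{-1}(\xi_i)$ exist, with
\[
\|\bar\xi_k-\xi_k\|\leq\sum_{i\geq k}3^{i+1-k}\mu(2\mu)^iS_0\leq(2\mu)^kS_0 .
\]
Since $\bar\xi_{k+1}=g_k(\bar\xi_k)$, the points $\bar\xi_k+h_k(\bar\xi_k)$ form an orbit of $f$.
Their distance from $x_{kT}$ is at most $C(2\mu)^kS_0\leq C\txte^{-\nu kT}S_0$. The maps
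$\psi(t,\omega,\cdot)$ with $0\leq t\leq T$ are uniformly Lipschitz, so the bound extends to all
$t\geq0$.
\end{proof}

We can now return to the original equation.

\begin{theorem}
\label{thm:cm}
Let $\alpha\in(0,1)$, $\gamma>1/\alpha$ and $r=\gamma+1-1/\alpha$. Suppose that
Assumptions~\ref{ass} hold, and let $\nu\in(0,\beta)$. Then the RDE~\eqref{rde} has a local
center manifold at $Y$ whose radius $\rho$ is tempered from below. It has the following
properties.
\begin{itemize}
\item[(i)] The map $h^\txtc(\cdot,\omega)$ belongs to $\cC^r$, and its norm is tempered from
above.
\item[(ii)] If $U$ is a solution with $|U_t-Y(\theta_t\omega)|<\rho(\theta_t\omega)$ for all
$t\in\R$, then $U_t\in\cM^\txtc_\loc(\theta_t\omega)$ for all $t\in\R$.
\item[(iii)] If $U$ is a solution with $|U_t-Y(\theta_t\omega)|\leq\rho(\theta_t\omega)/2$ for all
$t\geq0$, then there is a solution $\bar U$ on some interval $[t_0,\infty)$ such that
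$\bar U_t\in\cM^\txtc_\loc(\theta_t\omega)$ and $|U_t-\bar U_t|=\cO(\txte^{-\nu t})$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $\rho$ from~\eqref{sigma} and $h^\txtc(\cdot,\omega)=h_\omega$. By~\eqref{norms}, the
Euclidean $\cC^r$-norm of $h_\omega$ is at most $\rho(\omega)^{-r}$, which gives (i). Let $U$ be a
solution and $x_t=U_t-Y(\theta_t\omega)$. If $|x_t|<\rho(\theta_t\omega)$ on an interval, then
$\|x_t\|_{\theta_t\omega}<1$ there. So $x$ is an orbit of $\psi$ by Lemma~\ref{lem:cut}(b). Local
invariance and (ii) now follow from Lemma~\ref{lem:char}(a).

For (iii), Lemma~\ref{lem:char}(b) and~\eqref{norms} provide an orbit
$\bar x_t\in\cM(\theta_t\omega)$ of $\psi$ with $|x_t-\bar x_t|=\cO(\txte^{-\nu t})$. Since $\rho$
is tempered from below, we have $|\bar x_t|<\rho(\theta_t\omega)$ for large $t$. For such $t$, the
path $\bar U_t=Y(\theta_t\omega)+\bar x_t$ solves~\eqref{rde} by Lemma~\ref{lem:cut}(b).
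\end{proof}

\subsection{The size of the manifold}

If the linearization is noise-free, then the radius can be written down explicitly.

\begin{theorem}
\label{thm:size}
Assume \textnormal{(FG)}, $F(0)=0$, and $G(x)=\cO(|x|^{1+q})$ as $x\to0$, where
$0<q\leq\gamma-1$. Let $\|\bW\|_{\alpha,[0,1]}$ be tempered from above. Then
Theorem~\ref{thm:cm} holds at $Y=0$ with a $1$-Lipschitz map $h^\txtc$ and with
\begin{equation}
\label{radius}
\rho(\omega)=c\inf_{t\in\R}\txte^{\eps|t|}
\big(1+\|\bW(\omega)\|_{\alpha,[t,t+1]}\big)^{-1/q}
\end{equation}
for deterministic constants $c,\eps>0$. If moreover
$\E\exp(a\|\bW\|_{\alpha,[0,1]}^2)<\infty$ for some $a>0$, then
\begin{equation}
\label{tail}
\P\Big(\inf_{t\in[0,1]}\rho(\theta_t\omega)<\delta\Big)\leq C\exp(-c\,\delta^{-2q}),\qquad
\rho(\theta_t\omega)\geq c(\omega)\big(\ln(2+|t|)\big)^{-1/(2q)} .
\end{equation}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:ass}, Assumptions~\ref{ass} hold with $\Phi(t,\omega)=\txte^{tA}$. So $L$ and
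$B$ are constants. Put $\lambda=(1+\|\bW\|_{\alpha,[0,1]})^{-1/q}$. On $[0,1]$, the path
$V=U/\lambda$ solves
\[
\txtd V=\lambda^{-1}F(\lambda V)~\txtd t+\lambda^{-1-q}G(\lambda V)~\txtd(\lambda^q\bW).
\]
Here $\|\lambda^q\bW\|_{\alpha,[0,1]}\leq1$. By (Z3), the quantity $K$ of this equation is at most
$C(1+\lambda^{r-1}+\lambda^{\gamma-1-q})\leq C$. Lemma~\ref{lem:adm} is a pathwise statement, and
its proof allows $M$ to be replaced by any upper bound. Hence a deterministic constant $c$ is
admissible for the rescaled equation, and $\varrho=c\lambda$ is admissible for~\eqref{rde}. With
this choice,~\eqref{sigma} becomes~\eqref{radius}. The Euclidean Lipschitz constant of $h^\txtc$
is at most $CB^2\kappa$. It is at most $1$ for small $\kappa$, because $B$ does not depend on
$\kappa$.

The variables $X_k=1+\|\bW\|_{\alpha,[k,k+1]}$, $k\in\Z$, have a common law with Gaussian tails.
By Chen's relation, $1+\|\bW\|_{\alpha,[t,t+1]}\leq C(X_k+X_{k+1})$ for $t\in[k,k+1]$. The event
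in~\eqref{tail} thus implies that $X_k\geq c\,\txte^{q\eps|k|}\delta^{-q}$ for some $k$, and a
union bound gives the first estimate. The second follows from
$X_k\leq C(\omega)\sqrt{\ln(2+|k|)}$, which holds by the Borel--Cantelli lemma.
\end{proof}

The moment condition holds for fractional Brownian motion with $H>1/4$ and $\alpha<H$,
see~\cite[Ch.~15]{FV}. The second bound in~\eqref{tail} is useful for the dynamics. It shows that
every solution that tends to the origin at an algebraic rate eventually satisfies the hypothesis
of Theorem~\ref{thm:cm}(iii). Temperedness of $\rho$ alone would not give this.

\begin{example}
\label{ex:size}
The power $2q$ in~\eqref{tail} is optimal. Let $q\in\N$, let $W$ be a scalar fractional Brownian
motion, and consider
\[
\txtd x=0,\qquad\txtd y=-y~\txtd t+x^{q+1}~\txtd W .
\]
Take any local center manifold with a $1$-Lipschitz map $h^\txtc$. Suppose that
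$\rho(\theta_t\omega)\geq\delta$ for all $t\in[0,1]$, and start on the manifold at $x=\delta/2$. As
long as the solution lies in the ball of radius $\delta$, it stays on the manifold, so that
$|y_t|\leq x$. By continuity it cannot leave this ball before time $1$. Since
$\txte y_1-y_0=x^{q+1}\int_0^1\txte^s~\txtd W_s$, we obtain
$|\int_0^1\txte^s~\txtd W_s|\leq(\txte+1)(2/\delta)^q$. This integral is a non-degenerate Gaussian
variable. For small $\delta$ we conclude that
\[
\P\Big(\inf_{t\in[0,1]}\rho(\theta_t\omega)<\delta\Big)\geq\exp(-C\delta^{-2q}).
\]
\end{example}

\section{Smoothness of center manifolds: optimality}
\label{sec:smooth}

The condition on $F$ in Theorem~\ref{thm:cm} cannot be relaxed, since the ODE $x'=0$,
$y'=-y+f(x)$ has the center manifold $y=f(x)$. We now show that the loss of $p-1$ derivatives
relative to $G$ cannot be avoided either. The idea is to insert many small loops into the
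driving path. The loops are invisible to the first $N$ iterated integrals, but they resonate with
one frequency of $G$ at each scale. Oscillating drivers were also used by Davie~\cite{Davie} to
disprove uniqueness for $\gamma<p$.

For a Lipschitz path or a rough path $X=(X^1,X^2)$ over $\R^2$ we set
\[
\cI_X(\tau,\zeta):=\int_\tau^{\tau+1}\txte^{t-\tau}\txte^{\txti\zeta X^1_t}~\txtd X^2_t .
\]

\begin{lemma}
\label{lem:loops}
For every $\alpha\in(0,1)$ there is a $1$-periodic weakly geometric $\alpha$-H\"older rough path
$\bX$ over $\R^2$ with the following property. There are $c>0$ and $\zeta_j\geq1$ with
$\zeta_{j+1}\geq2\zeta_j$ such that
\[
|\cI_\bX(\tau,\zeta_j)|\geq c\,\zeta_j^{p-1}\qquad\text{for all }\tau\in\R\text{ and }j\geq1 .
\]
\end{lemma}

\begin{proof}
Let $S_N$ denote the signature truncated at level $N$. Let $\|\cdot\|_{\textnormal{CC}}$ be the
Carnot--Carath\'eodory norm, that is, the least length of a path with a given truncated signature.
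It is subadditive and equivalent to the homogeneous norm~\cite[Ch.~7]{FV}. For a Lipschitz path we
put $\|X\|_*=\sup_{s<t}\|S_N(X)_{s,t}\|_{\textnormal{CC}}/(t-s)^\alpha$.

\emph{The basic loop.} Let $a$ and $\Gamma_0$ be the unit segments in the first and second
coordinate direction. Define the concatenations $\Gamma_i=a\,\Gamma_{i-1}\,a^{-1}\Gamma_{i-1}^{-1}$.
The path $\Gamma=\Gamma_N$ is closed, and we denote its length by $\ell$. It is a commutator of
order $N+1$, so its truncated signature is trivial. Each step of the recursion multiplies
$\int\txte^{\txti\Gamma_i^1}\txtd\Gamma_i^2$ by $\txte^\txti-1$. Hence
\[
z:=\int\txte^{\txti\Gamma^1}~\txtd\Gamma^2=(\txte^\txti-1)^N\neq0 .
\]

\emph{Inserting loops.} Let $X$ be $1$-periodic and Lipschitz. Take a large integer $k$ and put
$\delta=k^{-\alpha}$ and $\zeta=1/\delta$. We define a new $1$-periodic Lipschitz path $\tilde X$.
On the first half of $[l/k,(l+1)/k]$ it runs through the loop
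$X_{l/k}+\delta(\Gamma^1,\varsigma_l\Gamma^2)$ at constant speed. On the second half it runs through
$X|_{[l/k,(l+1)/k]}$ at double speed. The signs $\varsigma_l=\pm1$ are $k$-periodic and will be
chosen below. All the inserted loops have trivial truncated signature.

Deleting the loops leaves the path $X\circ\phi$, where $\phi$ is nondecreasing and
$\phi(t)-\phi(s)\leq\min\{2(t-s),t-s+1/k\}$. An interval $[s,t]$ contains at most two incomplete
loops. Their total length is at most $4\ell\min\{k^{-\alpha},(t-s)^\alpha\}$. Therefore
\[
\|S_N(\tilde X)_{s,t}\|_{\textnormal{CC}}\leq4\ell\min\{k^{-\alpha},(t-s)^\alpha\}
+\min\big\{2\,\textnormal{Lip}(X)(t-s),\ \|X\|_*(t-s+1/k)^\alpha\big\}.
\]
We distinguish the cases $t-s\leq k^{-1/2}$ and $t-s\geq k^{-1/2}$ and obtain
\begin{equation}
\label{holder}
\|\tilde X\|_*\leq\max\{4\ell,\|X\|_*\}+o(1)\qquad\text{as }k\to\infty .
\end{equation}
Moreover, $S_N(\tilde X)$ converges to $S_N(X)$ uniformly on compact intervals. Fix
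$\alpha'<\alpha$ with $\lfloor1/\alpha'\rfloor=N$. By interpolation~\cite[Ch.~8]{FV}, the
convergence holds in the $\alpha'$-H\"older rough path metric. By continuity of the rough
integral, $\cI_{\tilde X}(\cdot,\zeta')\to\cI_X(\cdot,\zeta')$ uniformly for each fixed $\zeta'$.

\emph{The resonance.} Put $z_l=z\exp(\txti\zeta X^1_{l/k})$. There is an $\upsilon\in\{1,\txti\}$
with $\sum_{l=0}^{k-1}|\operatorname{Re}(\upsilon z_l)|\geq k|z|/2$. We choose $\varsigma_l$ such that
$\varsigma_l\operatorname{Re}(\upsilon z_l)\geq0$. A complete loop in $[\tau,\tau+1]$ contributes
$\txte^{l/k-\tau}\delta\varsigma_lz_l+\cO(\delta/k)$ to $\cI_{\tilde X}(\tau,\zeta)$, and
$\txte^{l/k-\tau}\geq1$. The complete loops cover all residues $l$ modulo $k$ with at most one
exception. The rest of the path has bounded length. Hence, uniformly in $\tau$,
\[
\operatorname{Re}\big(\upsilon\,\cI_{\tilde X}(\tau,\zeta)\big)\geq\tfrac12|z|\,k\delta-\cO(1)
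=\tfrac12|z|\,\zeta^{p-1}-\cO(1).
\]
The right-hand side exceeds $|z|\zeta^{p-1}/3$ for large $k$, because $p>1$.

\emph{Iteration.} We start with the constant path $X^{(0)}=0$. We obtain $X^{(j)}$ from
$X^{(j-1)}$ by the construction above, with frequency $\zeta_j=k_j^\alpha$. By what we have shown,
$k_j$ can be taken so large that $\zeta_j\geq2\zeta_{j-1}$ and
\[
\|X^{(j)}\|_*\leq4\ell+1-2^{-j},\qquad
\min_\tau|\cI_{X^{(j)}}(\tau,\zeta_i)|>\tfrac14|z|\,\zeta_i^{p-1}\quad\text{for all }i\leq j .
\]
We also require that the $\alpha'$-H\"older rough path distance between $X^{(j)}$ and $X^{(j-1)}$
on $[0,2]$ is at most $2^{-j}$. The limit $\bX$ has all the stated properties.
\end{proof}

Now let $\gamma\geq p$ and $r=\gamma+1-p\geq1$. The lacunary series
$u(x)=\sum_j\zeta_j^{-\gamma}\cos(\zeta_jx)$ belongs to $\cC^\gamma$ by (Z2). For
$p-1<\gamma'<\gamma$, the rough integral
\[
I_\tau(x):=\int_\tau^{\tau+1}\txte^{t-\tau}u(x+X^1_t-X^1_\tau)~\txtd\bX^2_t
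\]
is well defined. It is bounded by $C\|u\|_{\cC^{\gamma'}}$ uniformly in $x$, and so are the
integrals over subintervals, see~\cite[Sec.~10.6]{FV}. The next proof is the classical argument for
Weierstrass-type series~\cite{Freud}.

\begin{lemma}
\label{lem:weier}
There are no $\tau,x_0\in\R$ and no polynomial $P$ such that $I_\tau(x_0+y)=P(y)+o(|y|^r)$ as
$y\to0$.
\end{lemma}

\begin{proof}
The series for $u$ converges in $\cC^{\gamma'}$. Hence, with uniform convergence,
\[
I_\tau(x)=\sum_j\operatorname{Re}\big(c_j\txte^{\txti\zeta_jx}\big),\qquad
|c_j|=\zeta_j^{-\gamma}|\cI_\bX(\tau,\zeta_j)|\geq c\,\zeta_j^{-r}.
\]
Suppose that $P$ exists. We may assume $\deg P\leq r$. Since $I_\tau$ is bounded, we then have
$|I_\tau(x_0+y)-P(y)|\leq C|y|^r$ for all $y$. Let $\phi$ be a Schwartz function such that
$\zeta\mapsto\int\txte^{\txti\zeta y}\phi(y)~\txtd y$ is supported in $(1/2,2)$ and equals $1$ at
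$\zeta=1$. All moments of $\phi$ vanish, so dominated convergence gives
\[
\tfrac12c_j\txte^{\txti\zeta_jx_0}
=\int\big(I_\tau(x_0+y/\zeta_j)-P(y/\zeta_j)\big)\phi(y)~\txtd y=o(\zeta_j^{-r}).
\]
This contradicts the lower bound on $|c_j|$.
\end{proof}

\begin{theorem}
\label{thm:sharp}
Let $\alpha\in(0,1)$, $\gamma\geq1/\alpha$ and $r=\gamma+1-1/\alpha$. There is an ergodic weakly
geometric rough path cocycle $\bW$ with $\sup_\omega\|\bW\|_{\alpha,[0,1]}<\infty$, and there are
$V\in C^\infty_\txtb(\R)$ and $g\in\cC^\gamma(\R)$ that vanish to infinite order at the origin, such
that the RDE
\begin{equation}
\label{counter}
\txtd x=V(x)~\txtd\bW^1,\qquad\txtd y=-y~\txtd t+g(x)~\txtd\bW^2
\end{equation}
has the following property. For every local center manifold $y=h^\txtc(x,\omega)$ at the origin
and every $\omega$, the map $h^\txtc(\cdot,\omega)$ is not of class $\cC^{r'}$ near $0$ for any
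$r'>r$. If $r\in\N$, then it is not of class $C^{r-1,1}$ near $0$. In particular, for
$\gamma=1/\alpha$ there is no Lipschitz local center manifold.
\end{theorem}

\begin{proof}
Let $\Omega=\R/\Z$ with Lebesgue measure, $\theta_t\tau=\tau+t$ and
$\bW_{s,t}(\tau)=\bX_{s+\tau,t+\tau}$. For $m\geq1$, choose a smooth function $\chi_m$ supported in
$(2^{-m-1},2^{-m})$ that equals $1$ on an interval $[x_m-2l_m,x_m+2l_m]$ with $l_m>0$. Set
\[
V=\sum_ma_m\chi_m,\qquad g=\sum_mb_m\chi_m\,u(\cdot/a_m).
\]
We first take $a_m>0$ so small that $\|a_m\chi_m\|_{C^m_\txtb}\leq2^{-m^2}$ and
$2a_m\|X^1\|_\infty\leq l_m$. We then take $0<b_m\leq2^{-m}$ so small that the $m$-th term of $g$
has $\cC^\gamma$-norm at most $2^{-m^2}$. This gives the stated properties of $V$ and $g$. The
system~\eqref{counter} is uniquely solvable, also for $\gamma=p$. Indeed, the first equation has
smooth coefficients, and $y$ is then given by variation of constants as a rough integral. The
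center subspace is the $x$-axis.

Fix $\tau$ and let $|x-x_m|\leq l_m$. The solution starting at $(x,y)$ satisfies
$x_t=x+a_m(X^1_{\tau+t}-X^1_\tau)$, since this path stays in the set where $\chi_m=1$. By
periodicity,
\[
x_1=x,\qquad y_1=\txte^{-1}\big(y+b_mI_\tau(x/a_m)\big),\qquad
\sup_{t\in[0,1]}|y_t|\leq|y|+Cb_m .
\]
Now take $y=h^\txtc(x,\tau)$. The radius $\rho$ is bounded away from zero on $\Omega$, and
$h^\txtc(\cdot,\tau)$ is continuous and vanishes at $0$. So for large $m$ the solution stays in the
ball of radius $\rho(\theta_t\tau)$ for $t\in[0,1]$. Since $\theta_1\tau=\tau$, local invariance gives
$y_1=h^\txtc(x,\tau)$. This means that
\[
h^\txtc(x,\tau)=\frac{b_m}{\txte-1}\,I_\tau(x/a_m)\qquad\text{for }|x-x_m|\leq l_m .
\]
These intervals accumulate at the origin. A function of class $\cC^{r'}$ with $r'>r$ has a Taylor
expansion with remainder $o(|y|^r)$ at every point. For $r\in\N$, a function of class $C^{r-1,1}$
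has such an expansion almost everywhere. Both possibilities are excluded by Lemma~\ref{lem:weier}.
\end{proof}

For $\gamma>1/\alpha$ this example satisfies Assumptions~\ref{ass}. If $\alpha\in(1/3,1/2]$ and
$\gamma>3$, then its coefficients also satisfy the hypotheses of~\cite{KN}. Hence the loss of
derivatives persists under their degeneracy condition on $G$.

\appendix
\section{Compositions in H\"older--Zygmund spaces}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(a) We may assume $\nr u\leq1$. Let $m=\lfloor r\rfloor+1\geq2$ and $\delta\leq1$. Put $g=\Lambda+v$
and $g_\delta=\Lambda+v_\delta$. Since $u$ is Lipschitz, (Z1) gives
$\|u\circ g-u_\delta\circ g_\delta\|_\infty\leq C\delta^r$. The first derivatives of $u_\delta$ and
$g_\delta$ are bounded by $C$, and their $m$-th derivatives by $C\delta^{r-m}$. Define $\eps$ by
$\eps^{1-m}=\delta^{r-m}$. The Landau--Kolmogorov inequality shows that
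$\langle u_\delta\rangle_{\eps,m}$ and $\langle g_\delta\rangle_{\eps,m}$ are at most $C$.
By~\eqref{faa} we get $\|\txtD^m(u_\delta\circ g_\delta)\|_\infty\leq C\delta^{r-m}$, and (Z2) proves
the claim.

(b) Let $C_0$ be the constant in (a) for $R=1$, and let $C_0\kappa\leq1$. In the three cases we
start from $v_0=0$ and use, respectively, the recursions
\[
v_k=v_{k-1}+u_k\circ(\Id+v_{k-1}),\qquad v_k=-u\circ(\Id+v_{k-1}),\qquad
v_k(t)=\int_0^tb(s,\cdot)\circ(\Id+v_{k-1}(s))~\txtd s .
\]
By (a) and induction, $\nr{v_k}\leq C_0\kappa\leq1$ for all $k$. The first recursion produces the
composition. For small $\kappa$, the other two converge uniformly by the contraction principle,
to the inverse and to the flow minus the identity. The bound passes to the limit by lower
semicontinuity.

(c) We have $|u(x)|\leq C|x|^{1+\vartheta}\nr v$, so
$|u(\lambda y)/\lambda|\leq C\lambda^\vartheta\nr v$ for $|y|\leq4$. Since $m\geq2$, the operator
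$\Delta^m_z$ annihilates affine maps. Hence the $m$-th differences of $u(\lambda\,\cdot)/\lambda$ are
at most $\lambda^{r-1}|z|^r\nr v$. The claim follows from (Z3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} L.~Arnold. \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{BRS} I.~Bailleul, S.~Riedel and M.~Scheutzow. Random dynamical systems, rough paths and
rough flows. \emph{J. Differential Equations} 262 (2017), 5792--5823.

\bibitem{BR} A.~Blessing Neam\c tu and D.~Rudik. Taylor-like approximations of center manifolds
for rough differential equations. arXiv:2510.00971.

\bibitem{Boxler} P.~Boxler. A stochastic version of center manifold theory. \emph{Probab. Theory
Related Fields} 83 (1989), 509--545.

\bibitem{Carr} J.~Carr. \emph{Applications of Centre Manifold Theory}. Springer, 1981.

\bibitem{CKS} G.~Chiusole, C.~Kuehn and M.~Semenowicz. Normal forms for rough differential
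equations. arXiv:2606.14265.

\bibitem{CL} L.~Coutin and A.~Lejay. Sensitivity of rough differential equations: an approach
through the Omega lemma. \emph{J. Differential Equations} 264 (2018); arXiv:1712.04705.

\bibitem{Davie} A.~M.~Davie. Differential equations driven by rough paths: an approach via
discrete approximation. \emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem{DLS} J.~Duan, K.~Lu and B.~Schmalfuss. Invariant manifolds for stochastic partial
differential equations. \emph{Ann. Probab.} 31 (2003), 2109--2135.

\bibitem{Freud} G.~Freud. \"Uber trigonometrische Approximation und Fouriersche Reihen.
\emph{Math. Z.} 78 (1962), 252--262.

\bibitem{FH} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second edition, Springer,
2020.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough
Paths}. Cambridge University Press, 2010.

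\bibitem{GaoLiu} X.~Gao and J.~Liu. Random dynamical systems generated by rough differential
equations driven by controlled rough paths. arXiv:2609.24637.

\bibitem{GVR1} M.~Ghani Varzaneh and S.~Riedel. Invariant manifolds and stability for rough
differential equations. arXiv:2311.02030.

\bibitem{GVR2} M.~Ghani Varzaneh and S.~Riedel. A general center manifold theorem on fields of
Banach spaces. arXiv:2310.15553.

\bibitem{IS} P.~Imkeller and B.~Schmalfuss. The conjugacy of stochastic and random differential
equations and the existence of global attractors. \emph{J. Dynam. Differential Equations} 13
(2001), 215--249.

\bibitem{KN} C.~Kuehn and A.~Neam\c tu. Rough center manifolds. \emph{SIAM J. Math. Anal.} 53
(2021); arXiv:1811.10037.

\bibitem{Lanford} O.~E.~Lanford III. Bifurcation of periodic solutions into invariant tori: the
work of Ruelle and Takens. In \emph{Lecture Notes in Math.} 322, Springer, 1973, 159--192.

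\bibitem{LiLyons} X.-D.~Li and T.~Lyons. Smoothness of It\^o maps and diffusion processes on path
spaces (I). \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 649--677.

\bibitem{Lyons} T.~Lyons. Differential equations driven by rough signals. \emph{Rev. Mat.
Iberoamericana} 14 (1998), 215--310.

\bibitem{Sternberg} S.~Sternberg. Local contractions and a theorem of Poincar\'e. \emph{Amer. J.
Math.} 79 (1957), 809--824.

\bibitem{Triebel} H.~Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
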